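\documentclass[12pt, reqno]{amsart}

\usepackage[margin=.9in, a4paper]{geometry}
\usepackage{amssymb, cite, hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand {\id}{\mathrm{id}}
\newcommand {\bbC}{\mathbb C}
\newcommand {\bbK}{\mathbb K}
\newcommand {\bbZ}{\mathbb Z}
\newcommand {\calA}{\mathcal A}
\newcommand {\calB}{\mathcal B}
\newcommand {\calC}{\mathcal C}
\newcommand {\calD}{\mathcal D}
\newcommand {\calF}{\mathcal F}
\newcommand {\calK}{\mathcal K}
\newcommand {\calQ}{\mathcal Q}
\newcommand {\calR}{\mathcal R}
\newcommand {\calT}{\mathcal T}
\newcommand {\oQ}{\overline{\mathcal Q}{}}
\newcommand {\oT}{\overline{\mathcal T}{}}
\newcommand {\tT}{\widetilde{\mathcal T}{}}
\newcommand {\toT}{\widetilde{\overline{\mathcal T}}{}}
\newcommand {\tV}{\widetilde V}
\newcommand {\half}{\tfrac12}
\newcommand {\uql}{\mathrm U_q(\mathcal L(\mathfrak{sl}_3))}
\newcommand {\uqgl}{\mathrm U_q(\mathfrak{gl}_3)}
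\newcommand {\uqsl}{\mathrm U_q(\mathfrak{sl}_3)}
\newcommand {\uqbp}{\mathrm U_q(\mathfrak b_+)}
\DeclareMathOperator {\sgn}{sgn}
\DeclareMathOperator {\tr}{tr}

\title{Koszul complexes and functional relations for higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof of the universal functional relations for the quantum group $\uql$ is given. A Koszul complex produces a third order difference equation. It is satisfied by the universal $Q$-operators and, in each component of the highest weight separately, by the universal transfer operators of Verma modules. The factorization, determinant and Wronskian relations then follow from the uniqueness of its solutions. The gradation and the twist are arbitrary.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Baxter's method \cite{Bax82} reduces the spectral problem of an integrable lattice model to functional relations between transfer matrices and $Q$-operators. Bazhanov, Lukyanov and Zamolodchikov \cite{BLZ} obtained both kinds of operators as traces of the universal $R$-matrix over an auxiliary space. As long as no quantum space is chosen, these traces and their relations are called universal, and they apply to all models associated with the given quantum group.

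For $\uql$ the relations were found by Bazhanov, Hibberd and Khoroshkin \cite{BHK}, and proved in the universal form by Boos, G\"ohmann, Kl\"umper, Nirov and Razumov \cite{BGKNR}. There are two triples of $Q$-operators, and each consists of the Wronskians of the other. The transfer operator of a Verma module is a product of three $Q$-operators, and that of a finite dimensional module is a determinant.

The proof in \cite{BGKNR} constructs special bases in the tensor products of two and of three $q$-oscillator modules, computes the action of the generators on them, and reads off filtrations. Razumov \cite{Raz1, Raz2} replaced this calculation by a comparison of $q$-characters, which works in any rank. His proof needs Drinfeld's second realization, the complete lists of $\ell$-weights of the Verma and oscillator modules \cite{BGKNR16}, and the injectivity of the $q$-character map. The $Q \widetilde Q$-system of Frenkel and Hernandez \cite{FH18}, which contains the Wronskian relations, also rests on $q$-characters.

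In \cite{BGKNR, Raz2} the Baxter equation is a corollary of the factorization. In the present paper we go the other way. The Baxter equation is the Euler characteristic of a Koszul complex, and a solution with a given exponent is unique up to a constant factor. The trace over a Verma module solves the equation in each of its three variables, so it is a product. A Wronskian of two solutions solves the dual equation, so it is a $Q$-operator of the second triple.

We use no tensor product of two infinite dimensional modules, no basis of a Verma module and no $\ell$-weights. The calculations with modules reduce to one identity for a highest weight vector, one three dimensional exterior square, and the elementary check in appendix \ref{a:osc}. The facts we quote are the formal properties of the universal $R$-matrix, complete reducibility for $\uqsl$, and the Bernstein--Gelfand--Gelfand (BGG) resolution.

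Several ingredients have a history. In rank one the Baxter equation was derived from short exact sequences in \cite{AF, RW}, and Baxter relations for any type were obtained from $q$-characters in \cite{FH15}. For eigenvalues, the third order equation, its dual and their Wronskians appear in \cite{KLWZ, PS}. Embeddings through the product of highest weight vectors, and continuation in the highest weight, are the tools of the theory of asymptotic representations \cite{HJ, FZ}. The Koszul complex of the quantum plane is classical \cite{Man}. What appears to be new is the use of these ideas to prove the factorization by separating the variables in the Verma trace.

Throughout, $q = \exp \hbar$ is a complex number which is not a root of unity, $q^\nu = \exp (\hbar \nu)$, $\kappa_q = q - q^{-1}$ and $[\nu]_q = (q^\nu - q^{-\nu}) / \kappa_q$. We write $\epsilon_1, \epsilon_2, \epsilon_3$ for the standard basis of $\bbC^3$, and $\rho = (1, 0, -1)$. A triple $\lambda \in \bbC^3$ is called dominant if $\lambda_1 - \lambda_2$ and $\lambda_2 - \lambda_3$ are non-negative integers.

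\section{Integrability objects}

\subsection{Quantum group and universal $R$-matrix}

The conventions are those of \cite{BGKNR}. The algebra $\uql$ has generators $e_i$, $f_i$, $i = 0, 1, 2$, and $q^x$, $x \in \bbC h_0 \oplus \bbC h_1 \oplus \bbC h_2$. They obey the Drinfeld--Jimbo relations of type $A_2^{(1)}$, in particular $[e_i, f_j] = \delta_{ij} [h_i]_q$, and $q^{\nu(h_0 + h_1 + h_2)} = 1$. The elements $q^x$ are group-like, and
\begin{equation}
\Delta(e_i) = e_i \otimes 1 + q^{-h_i} \otimes e_i, \qquad \Delta(f_i) = f_i \otimes q^{h_i} + 1 \otimes f_i. \label{cop}
\end{equation}
The Borel subalgebra $\uqbp$ is generated by the $e_i$ and $q^x$, and $\uqsl$ is the subalgebra obtained by omitting $e_0$ and $f_0$. A weight is a triple $\mu$ taken modulo $\bbC (1, 1, 1)$, with
\begin{equation*}
\mu(h_0) = \mu_3 - \mu_1, \qquad \mu(h_1) = \mu_1 - \mu_2, \qquad \mu(h_2) = \mu_2 - \mu_3.
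\end{equation*}
The automorphism $\sigma$ raises the indices of $e_i$, $f_i$, $h_i$ by one modulo $3$, and the automorphism $\tau$ exchanges the indices $1$ and $2$.

We need three properties of the universal $R$-matrix \cite{TK, KT}. First, $\calR = \calB \calK$ with $\calK = q^{\sum_i h_i \otimes h_i / 3}$. Here $\calB$ is a series starting with $1 \otimes 1$, and each of its terms is a multiple of a word in the $e_i$ tensored with a word in the $f_i$ having the same multiset of indices. Second, $(\Delta \otimes \id)(\calR) = \calR^{13} \calR^{23}$. Third, $\calR$ is invariant under $\sigma \otimes \sigma$ and $\tau \otimes \tau$.

\subsection{Traces}

Let $t = q^{\sum_i \phi_i h_i / 3}$, where $\phi_0 + \phi_1 + \phi_2 = 0$, be the twist element. On an auxiliary vector of weight $\mu$, the operator $\calK (t \otimes 1)$ reduces to
\begin{equation*}
y^\mu = y_1^{\mu_1} y_2^{\mu_2} y_3^{\mu_3} = q^{\sum_i \mu(h_i) (h_i + \phi_i) / 3}, \qquad y_1 y_2 y_3 = 1.
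\end{equation*}
For any twist, the elements $y^\mu$ with different weights $\mu$ are linearly independent. Formal series in the $y^\mu$ supported on finitely many cones $\nu - \bbZ_{\ge 0} (\epsilon_1 - \epsilon_2) - \bbZ_{\ge 0} (\epsilon_2 - \epsilon_3)$ form an integral domain. Let $\bbK$ be its field of fractions. We call the elements of the subfield generated by the $y^\mu$ rational.

Only the words containing $e_0$, $e_1$, $e_2$ equally often preserve weights. Let $\calB_r$ be the part of $\calB$ in which each occurs $r$ times, and $N_r$ the span of the corresponding words in the $f_i$. The spaces $N_r$ commute with all $q^x$. Hence
\begin{equation*}
\calA = \prod_{r \ge 0} \bbK \otimes N_r
\end{equation*}
is a $\bbK$-algebra. We call $r$ the degree. An element with a nonzero component of degree zero is invertible.

Let $M$ be a weight $\uqbp$-module with finite dimensional weight spaces, whose weights lie in finitely many cones as above. Put
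\begin{equation*}
\chi_z(M) = \sum_{r \ge 0} z^r \sum_\mu y^\mu \, (\tr_{M_\mu} \otimes \id)(\calB_r) \in \calA, \qquad \chi = \chi_1.
\end{equation*}
A gradation introduces the spectral parameter by $e_i \mapsto \zeta^{s_i} e_i$, with $s = s_0 + s_1 + s_2 \ne 0$. The trace of $\calR (t \otimes 1)$ over $M$ is then $\chi_{\zeta^s}(M)$, whatever the individual $s_i$ are. We use the additive parameter $u$,
\begin{equation*}
\zeta = q^{-2u/s}, \qquad z = \zeta^s = q^{-2u},
\end{equation*}
so that multiplying $\zeta$ by $q^{-2\nu/s}$ means replacing $u$ by $u + \nu$.

The map $\chi$ is additive on exact sequences. Tracing $(\Delta \otimes \id)(\calR) = \calR^{13} \calR^{23}$ over $M_\mu \otimes M'_\nu$ gives
\begin{equation*}
\chi(M \otimes M') = \chi(M) \chi(M').
\end{equation*}
Let $\sigma$ and $\tau$ act on $N_r$ as before, and on the $y_i$ by $\sigma(y_i) = y_{i+1}$ and $\tau(y_i) = y_{4 - i}^{-1}$, the indices being taken modulo $3$. Since $\tau$ preserves the set of cones, it acts on all of $\calA$, while $\sigma$ is applied only to elements with rational coefficients. Let $\theta$ be the involution of $\calA$ equal to $(-1)^r \tau$ in degree $r$. The invariance of $\calR$ gives
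\begin{equation}
\chi_z(M \circ \sigma^{-1}) = \sigma(\chi_z(M)), \qquad \chi_{-z}(M \circ \tau) = \theta(\chi_z(M)). \label{sym}
\end{equation}
In the first equation the traces are understood as the rational sums of their series.

\subsection{Universal transfer operators}

Let $\tV^\lambda$, $\lambda \in \bbC^3$, be the Verma module of $\uqgl$. For dominant $\lambda$ let $V^\lambda$ be its simple finite dimensional quotient. We denote the highest weight vector by $v_\lambda$. Jimbo's homomorphism \cite{Jim} makes these spaces $\uql$-modules. The subalgebra $\uqsl$ acts in the usual way, and on a vector $v$ of $\mathfrak{gl}_3$-weight $\mu$
\begin{equation}
e_0 v = q^{- \mu_1 - \mu_3} f_3 v, \qquad f_3 = f_2 f_1 - q f_1 f_2. \label{jim}
\end{equation}
With $\lambda^* = (- \lambda_3, - \lambda_2, - \lambda_1)$, the universal transfer operators are
\begin{equation*}
\tT^\lambda(u) = \chi_z(\tV^\lambda), \qquad \toT^\lambda(u) = \chi_{-z}(\tV^{\lambda^*} \circ \tau) = \theta(\tT^{\lambda^*}(u)).
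\end{equation*}
The operators $\calT^\lambda(u)$ and $\oT^\lambda(u)$ are defined likewise, with $V^\lambda$ in place of $\tV^\lambda$.

By (\ref{jim}), adding $(u, u, u)$ to $\lambda$ only multiplies $e_0$ by $z$. Therefore
\begin{equation*}
\tT^\lambda(u) = \calF(\lambda + \rho + (u, u, u)), \qquad \text{where} \quad \calF(a) = \chi(\tV^{a - \rho}).
\end{equation*}
Identify $\tV^\lambda$ with the algebra generated by $f_1$ and $f_2$. Then $e_0$ is $q^{- \lambda_1 - \lambda_3}$ times an operator independent of $\lambda$. For $i = 1, 2$, the operator $e_i$ is a combination of two operators independent of $\lambda$ with the coefficients $q^{\pm (\lambda_i - \lambda_{i+1})}$. It follows that
\begin{equation}
\calF(a) = y^a \sum_{r \ge 0} P_r(a), \qquad P_0 = y^{- \rho} \prod_{i < j} (1 - y_j / y_i)^{-1}, \label{lp}
\end{equation}
where $P_r$ is a homogeneous Laurent polynomial of degree $r$ in $q^{-2a_1}$, $q^{-2a_2}$, $q^{-2a_3}$ with coefficients in $\bbK \otimes N_r$.

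Finite dimensional weight modules of $\uqsl$ are completely reducible \cite[chapter 5]{Jan}. For dominant $\lambda$, the BGG resolution \cite{Ros, HK} is an exact sequence of $\uqgl$-modules $0 \to U_3 \to \cdots \to U_0 \to V^\lambda \to 0$. Here $U_k$ is the direct sum of the modules $\tV^{p(\lambda + \rho) - \rho}$ over the permutations $p \in \mathrm S_3$ of length $k$. Hence, for dominant $a - \rho$,
\begin{equation}
\chi(V^{a - \rho}) = \sum_{p \in \mathrm S_3} \sgn(p) \, \calF(a_{p(1)}, a_{p(2)}, a_{p(3)}). \label{bgg}
\end{equation}
Say that the vector $f_{i_1} \cdots f_{i_n} v_\lambda$, where $i_1, \ldots, i_n \in \{1, 2\}$, has depth $n$. The resolution also shows that $\tV^\lambda \to V^\lambda$ is bijective in depths up to $\min(\lambda_1 - \lambda_2, \lambda_2 - \lambda_3)$.

\subsection{Universal $Q$-operators}

The $\uqbp$-module $W(u)$ has a basis $w_{m, n}$, $m, n \ge 0$. The vector $w_{m, n}$ has weight $(- m, - n, u + m + n)$, and
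\begin{equation}
\begin{gathered}
e_0 w_{m, n} = q^{- 2u - n} w_{m + 1, n}, \qquad e_1 w_{m, n} = - q^{n - m + 1} [m]_q w_{m - 1, n + 1}, \\
e_2 w_{m, n} = \kappa_q^{-1} q^{-n} [n]_q w_{m, n - 1}.
\end{gathered} \label{osc}
\end{equation}
The module $W = W(0)$ is the basic $q$-oscillator module of \cite{BGKNR}. A weight preserving word acts on $w_{m, n}$ by a Laurent polynomial in $q^m$ and $q^n$. The coefficients of $\chi_z(W)$ are therefore sums of products of geometric series. They are rational, and summing them is the analytic continuation used in \cite{BGKNR} to define oscillator traces.

For $i = 1, 2, 3$, the universal $Q$-operators are
\begin{equation*}
\calQ_i(u) = y_i^u \, \chi_z(W \circ \sigma^{-i}), \qquad \oQ_i(u) = y_i^{-u} \, \chi_{-z}(W \circ \tau \circ \sigma^{1 - i}).
\end{equation*}
In the notation of \cite{BGKNR}, $y_i = q^{- 2 \calD_i / s}$ and $y_i^u = \zeta^{\calD_i}$. From (\ref{sym}) and $\tau \sigma = \sigma^{-1} \tau$ we get
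\begin{equation}
\calQ_3(u) = \chi(W(u)), \qquad \calQ_i = \sigma^i(\calQ_3), \qquad \oQ_i = \theta(\calQ_{4 - i}). \label{qs}
\end{equation}
The expansion by degree has the form
\begin{equation}
\calQ_i(u) = \sum_{r \ge 0} (y_i q^{-2r})^u \calQ_{i, r}, \qquad \calQ_{i, 0} = c_i = \prod_{j \ne i} (1 - y_i / y_j)^{-1}. \label{qe}
\end{equation}

\section{Functional relations}

For a cyclic permutation $(i, j, k)$ of $(1, 2, 3)$ put\footnote{That is, $\calC_i = q^{- \calD_i / s} (q^{2 \calD_k / s} - q^{2 \calD_j / s})^{-1}$. The arXiv text of \cite{BGKNR} prints $\calC_i$, and hence $\calC$, with the opposite sign. This is a misprint. The sign used here is forced by the terms of degree zero, and it agrees with the relations derived there for the primed $Q$-operators.}
\begin{equation*}
\calC_i = \big( (y_j / y_k)^{1/2} - (y_k / y_j)^{1/2} \big)^{-1}, \qquad \calC = \calC_1 \calC_2 \calC_3.
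\end{equation*}
We prove that all the operators defined above commute and satisfy the following relations. For any $\lambda \in \bbC^3$,
\begin{equation}
\calC \, \tT^\lambda(u) = \prod_{i = 1}^3 \calQ_i(u + \lambda_i + \rho_i), \qquad \calC \, \toT^\lambda(u) = \prod_{i = 1}^3 \oQ_i(u - \lambda_i - \rho_i). \label{fac}
\end{equation}
For any dominant $\lambda$,
\begin{equation}
\calC \, \calT^\lambda(u) = \det \big( \calQ_i(u + \lambda_j + \rho_j) \big), \qquad \calC \, \oT^\lambda(u) = \det \big( \oQ_i(u - \lambda_j - \rho_j) \big). \label{det}
\end{equation}
For any cyclic permutation $(i, j, k)$,
\begin{equation}
\begin{aligned}
\calC_i \oQ_i(u) &= \calQ_j(u - \half) \calQ_k(u + \half) - \calQ_j(u + \half) \calQ_k(u - \half), \\
\calC_i \calQ_i(u) &= \oQ_j(u + \half) \oQ_k(u - \half) - \oQ_j(u - \half) \oQ_k(u + \half).
\end{aligned} \label{wr}
\end{equation}
Since $\theta(\calC_i) = \calC_{4 - i}$, the involution $\theta$ turns the first relations of these three pairs into the second ones. Only the first relations have to be proved.

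\subsection{Vector representation and its exterior powers}

The module $V(u) = V^{(u + 1, u, u)}$ has a basis $v_1, v_2, v_3$ of weights $\epsilon_1, \epsilon_2, \epsilon_3$, with $e_i v_{i + 1} = v_i$ and $f_i v_i = v_{i + 1}$ for $i = 1, 2$, and $e_0 v_1 = q^{- 2u - 1} v_3$.

Let $\lambda$ be dominant. By complete reducibility, the vector $w = v_\lambda \otimes v_1$ generates a copy of $V^{\lambda + \epsilon_1}$ under $\uqsl$. We claim that the resulting map
\begin{equation}
\partial \colon V^{\lambda + \epsilon_1} \to V^\lambda \otimes V(\lambda_1), \qquad v_{\lambda + \epsilon_1} \mapsto w, \label{emb}
\end{equation}
also commutes with $e_0$. Indeed, (\ref{cop}) gives
\begin{equation*}
\Delta(f_3) = f_3 \otimes q^{h_1 + h_2} + 1 \otimes f_3 + (1 - q^2) f_1 \otimes f_2 \, q^{h_1},
\end{equation*}
and the last term kills $w$. Therefore
\begin{equation*}
e_0 w = q^{- \lambda_1 - \lambda_3} f_3 v_\lambda \otimes v_1 + q^{\lambda_1 - \lambda_3} q^{- 2 \lambda_1 - 1} v_\lambda \otimes v_3 = q^{- (\lambda_1 + 1) - \lambda_3} f_3 w,
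\end{equation*}
which is (\ref{jim}) for $v_{\lambda + \epsilon_1}$. The generators $f_1$ and $f_2$ commute with $e_0$ and with $\partial$, and they generate $V^{\lambda + \epsilon_1}$ from $v_{\lambda + \epsilon_1}$. This proves the claim.

For $\lambda = (u, u - 1, u - 1)$ the image of (\ref{emb}) is the submodule $S \subset V(u - 1) \otimes V(u)$ spanned by the vectors $v_i \otimes v_i$ and $v_i \otimes v_j + q \, v_j \otimes v_i$, $i < j$. The quotient of the tensor algebra by the ideal generated by $S$ is the $q$-exterior algebra $\Lambda$. Its basis consists of the products $v_{i_1} \wedge \cdots \wedge v_{i_k}$ with increasing indices. Its component of degree $k$ is a quotient $\uqbp$-module $\Lambda^k(u)$ of $V(u - k + 1) \otimes \cdots \otimes V(u)$, and the product $V(u - k) \otimes \Lambda^k(u) \to \Lambda^{k + 1}(u)$ is a homomorphism. The module $\Lambda^3(u)$ is trivial. Put
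\begin{equation*}
A(u) = \chi(V(u)), \qquad B(u) = \chi(\Lambda^2(u)).
\end{equation*}

In $\Lambda^2(u)$ we have
\begin{equation*}
e_0 (v_1 \wedge v_2) = - q^{-2u} v_2 \wedge v_3, \qquad e_1 (v_2 \wedge v_3) = v_1 \wedge v_3, \qquad e_2 (v_1 \wedge v_3) = v_1 \wedge v_2.
\end{equation*}
Thus $V(u)$ and $\Lambda^2(u)$ each consist of three weight lines which $e_0$, $e_1$, $e_2$ join into a cycle. Such a $\uqbp$-module is determined by its weights and the product of the three matrix elements. These data are $\{\epsilon_j\}$ and $q^{- 2u - 1}$ for $V(u)$, and $\{- \epsilon_j\}$ and $- q^{-2u}$ for $\Lambda^2(u)$. The two sets of weights are preserved by $\sigma$ and exchanged by $\tau$. Hence, by (\ref{sym}),
\begin{equation}
\sigma(A) = A, \qquad \sigma(B) = B, \qquad \theta(A(u)) = B(u + \half), \qquad \theta(B(u)) = A(u - \half). \label{ab}
\end{equation}
By (\ref{jim}), the data of $\Lambda^2(u)$ are also those of $V^{(u + 1, u + 1, u)}$, so $A = \calT^{(1, 0, 0)}$ and $B = \calT^{(1, 1, 0)}$.

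\subsection{Koszul complex} \label{s:kos}

Suppose we are given $\uqbp$-modules $M_0, \ldots, M_3$ and homomorphisms
\begin{equation*}
\partial \colon M_k \to M_{k + 1} \otimes V(u - k), \qquad \partial x = \sum_j \partial_j x \otimes v_j,
\end{equation*}
such that the composition of two consecutive ones takes values in $M_{k + 2} \otimes S$. Then the homomorphisms $d(x \otimes \omega) = \sum_j \partial_j x \otimes v_j \wedge \omega$ satisfy $d^2 = 0$, and we have a complex
\begin{equation}
0 \to M_0 \to M_1 \otimes \Lambda^1(u) \to M_2 \otimes \Lambda^2(u) \to M_3 \otimes \Lambda^3(u) \to 0. \label{kos}
\end{equation}

\emph{If, for some $i$, the maps $\partial_i$ are bijective, then the complex is exact.} To see this, write $\Lambda = \Lambda' \oplus (v_i \wedge \Lambda')$, where $\Lambda'$ is generated by the other two vectors. For $\omega \in \Lambda'$ we have
\begin{equation*}
d(x \otimes \omega) \equiv \partial_i x \otimes v_i \wedge \omega \mod M_{k + 1} \otimes \Lambda'.
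\end{equation*}
Since $\partial_i$ is surjective, any cycle can be brought into $M_k \otimes \Lambda'$ by subtracting a boundary. Since $\partial_i$ is injective, a cycle lying there is zero.

Exactness of (\ref{kos}) gives $\chi(M_0) - \chi(M_1) A(u) + \chi(M_2) B(u) - \chi(M_3) = 0$. This leads to the Baxter equation
\begin{equation}
(L f)(u) := f(u + 2) - f(u + 1) A(u) + f(u) B(u) - f(u - 1) = 0 \label{bax}
\end{equation}
for an $\calA$-valued function $f$. No commutativity is assumed. The coefficients stand on the right, so that solutions may be multiplied by constants from $\calA$ on the left.

\subsection{$Q$-operators and the Baxter equation}

Define $\partial \colon W(u + 1) \to W(u) \otimes V(u - 1)$ by
\begin{equation}
\partial_1 w_{m, n} = q^{2m} w_{m + 1, n}, \quad \partial_2 w_{m, n} = q^{m + 2n + 1} w_{m, n + 1}, \quad \partial_3 w_{m, n} = - \kappa_q^{-1} q^{-u} w_{m, n}. \label{dw}
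\end{equation}
We check in appendix \ref{a:osc} that these maps satisfy the assumptions of section \ref{s:kos} with $M_k = W(u + 2 - k)$. As $\partial_3$ is bijective, $\calQ_3$ solves (\ref{bax}). By (\ref{qs}) and (\ref{ab}), so do $\calQ_1$ and $\calQ_2$.

Say that $f$ is of type $i$ if the component of $y_i^{-u} f(u)$ in each degree is a Laurent polynomial in $q^{2u}$. Let $\langle f \rangle \in \calA$ be the sum of the constant terms of these polynomials. For example, $\calQ_i$ is of type $i$ and $\langle \calQ_i \rangle = c_i$. \emph{Every solution of type $i$ has the form}
\begin{equation}
f(u) = \langle f \rangle \, c_i^{-1} \calQ_i(u). \label{uni}
\end{equation}
Indeed, the difference $g$ of the two sides is a solution of type $i$ with $\langle g \rangle = 0$. Suppose that $g \ne 0$, and let $\sum_{m \ne 0} g_m (y_i q^{2m})^u$ be its nonzero component of lowest degree. This component solves (\ref{bax}) with $A$ and $B$ replaced by their parts of degree zero, which are $y_1 + y_2 + y_3$ and $y_1 y_2 + y_1 y_3 + y_2 y_3$. Hence
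\begin{equation*}
g_m \prod_{j = 1}^3 (y_i q^{2m} - y_j) = 0.
\end{equation*}
For $m \ne 0$ the product is a nonzero element of $\bbK$. So all $g_m$ vanish, a contradiction.

\subsection{Transfer operators and the Baxter equation}

Let $\lambda \in \bbZ^3$ with $\lambda_1 - \lambda_2 \ge 6$ and $\lambda_2 - \lambda_3 \ge 3$. Take $M_k = V^{\lambda - k \epsilon_1}$, $u = \lambda_1 - 1$, and the maps (\ref{emb}). The composition of two of them sends the highest weight vector into $M_{k + 2} \otimes v_1 \otimes v_1$, so its image lies in $M_{k + 2} \otimes S$. We obtain a complex (\ref{kos}), whose differential commutes with $\uqsl$ as well. Let us show that it is exact.

Give $v_j$ the depth $j - 1$ and let depths add in products. Then $d$ and $\partial_1$ preserve depth. By (\ref{cop}), $\partial_1$ sends any monomial in $f_1$, $f_2$ applied to the highest weight vector of $M_k$ to a power of $q$ times the same monomial applied to that of $M_{k + 1}$. So $\partial_1$ is surjective. In each depth up to $3$ all the $M_k$ have the same dimension as a Verma module, so there $\partial_1$ is bijective. The argument of section \ref{s:kos} shows that the complex has no homology in depths up to $3$.

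On the other hand, let $v$ be the highest weight vector of $M_k$. By (\ref{cop}) and induction on depth, $f_1$ and $f_2$ generate $M_k \otimes \Lambda^k(u)$ from the subspace $v \otimes \Lambda^k(u)$, which lies in depths up to $3$. By complete reducibility, the homology at this term is a quotient of the $\uqsl$-module $M_k \otimes \Lambda^k(u)$. It is therefore generated in depths up to $3$, and so it is zero.

Thus $\chi(V^{a - \rho})$ satisfies (\ref{bax}) in the variable $a_1$ at all $a \in \bbZ^3$ with $a_1 - a_2 \ge 5$ and $a_2 - a_3 \ge 5$. Let $L_j$ denote the operator $L$ acting in the $j$th argument. By (\ref{bgg}), for these $a$,
\begin{equation}
\sum_{p \in \mathrm S_3} \sgn(p) \, (L_{p^{-1}(1)} \calF)(a_{p(1)}, a_{p(2)}, a_{p(3)}) = 0. \label{six}
\end{equation}
By (\ref{lp}), in each degree the summand labelled by $p$ is a finite linear combination of the functions
\begin{equation*}
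a \mapsto \prod_{j = 1}^3 (y_j q^{2 m_j})^{a_{p(j)}}, \qquad m \in \bbZ^3.
\end{equation*}
Different pairs $(p, m)$ give different homomorphisms $\bbZ^3 \to \bbK^\times$. Our set of points $a$ is a translate of a monoid which generates $\bbZ^3$. By Dedekind's lemma on the independence of characters, these functions are linearly independent on it. Hence every coefficient of every summand of (\ref{six}) vanishes, and
\begin{equation}
L_1 \calF = L_2 \calF = L_3 \calF = 0 \label{sep}
\end{equation}
on the whole of $\bbC^3$.

\subsection{Factorization and determinant relations}

As a function of $a_i$, the trace $\calF$ is of type $i$. Apply (\ref{uni}) in the variable $a_1$. The coefficient $\langle \calF \rangle$ is a function of $a_2$ and $a_3$. It is still annihilated by $L_2$ and $L_3$, because these operators do not involve $a_1$. Apply (\ref{uni}) to it in the variable $a_2$, and then once more in $a_3$. By homogeneity, the only term of $\sum_r P_r$ independent of all the $a_i$ is $P_0$. We arrive at
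\begin{equation*}
\calF(a) = P_0 \, (c_1 c_2 c_3)^{-1} \calQ_3(a_3) \calQ_2(a_2) \calQ_1(a_1).
\end{equation*}
The variables could have been taken in any order. As the factors are invertible, $\calQ_i(u)$ commutes with $\calQ_j(u')$ for $i \ne j$. Formulas (\ref{lp}) and (\ref{qe}) give $P_0 = - \calC$ and $c_1 c_2 c_3 = - \calC^2$. This proves (\ref{fac}), and (\ref{bgg}) turns it into (\ref{det}).

For the trivial module, (\ref{det}) reads $\det(\calQ_i(\rho_j)) = \calC$. In degree $r > 0$ this identity contains $\calQ_{1, r}$ multiplied by a nonzero element of $\bbK$, namely $c_2 c_3 \det(\xi_i^{\rho_j})$ with $\xi = (y_1 q^{-2r}, y_2, y_3)$. The other terms involve only lower components of $\calQ_1$ and components of $\calQ_2$ and $\calQ_3$. By induction, all $\calQ_{1, r}$ lie in the $\bbK$-algebra generated by the components of $\calQ_2$ and $\calQ_3$. So they commute with each other. The same holds for the other two indices, and all the $\calQ_i(u)$ commute. Once (\ref{wr}) is proved, every operator under consideration is expressed through them, and the whole family commutes.

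\subsection{Wronskian relations}

Let $(i, j, k)$ be a cyclic permutation, and put
\begin{equation*}
\Omega(a, b) = \calQ_j(a) \calQ_k(b) - \calQ_k(a) \calQ_j(b), \qquad X(u) = \Omega(u - \half, u + \half).
\end{equation*}
The function $\Omega$ is antisymmetric and solves (\ref{bax}) in $b$. Writing the equation at $(a, b) = (u, u)$ and at $(a, b) = (u + 2, u + 1)$, we get
\begin{equation}
\Omega(u, u + 2) = X(u + \half) A(u) - X(u - \half) = X(u + \tfrac32) B(u + 1) - X(u + \tfrac52). \label{om}
\end{equation}
After a shift of $u$, the second equality becomes
\begin{equation*}
X(u + 2) - X(u + 1) B(u + \half) + X(u) A(u - \half) - X(u - 1) = 0.
\end{equation*}
By (\ref{ab}), this says that $\theta(X)$ solves (\ref{bax}). Since $y_j y_k = y_i^{-1}$, this solution is of type $4 - i$, and by (\ref{qe}) the constant $\langle \theta(X) \rangle$ has degree zero. Now (\ref{uni}) and (\ref{qs}) show that $X$ is a $\bbK$-multiple of $\oQ_i$.

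The parts of degree zero of $y_i^u \oQ_i(u)$ and $y_i^u X(u)$ are, respectively,
\begin{equation*}
\bar c_i = (1 - y_j / y_i)^{-1} (1 - y_k / y_i)^{-1} \qquad \text{and} \qquad - \calC_i^{-1} c_j c_k = \calC_i \bar c_i.
\end{equation*}
Hence $X = \calC_i \oQ_i$. This is (\ref{wr}), and the proof is complete.

\subsection{$TQ$- and $TT$-relations}

The remaining relations are determinant identities, as in \cite{BGKNR}. Use (\ref{det}) to define $\calT^\lambda$ for all $\lambda$, and write $D_{lmn} = \calT^{(\lambda_l - 1, \lambda_m, \lambda_n + 1)}(u)$ for arbitrary complex numbers $\lambda_1, \ldots, \lambda_6$. Expanding a $4 \times 4$ determinant with a repeated row gives the universal $TQ$-relation
\begin{equation*}
D_{123} \calQ_k(u + \lambda_4) - D_{124} \calQ_k(u + \lambda_3) + D_{134} \calQ_k(u + \lambda_2) - D_{234} \calQ_k(u + \lambda_1) = 0.
\end{equation*}
The element $D_{l56}$ is a linear combination of the three $\calQ_k(u + \lambda_l)$ with coefficients independent of $l$. This gives the universal $TT$-relation
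\begin{equation*}
D_{123} D_{456} - D_{124} D_{356} + D_{134} D_{256} - D_{234} D_{156} = 0,
\end{equation*}
of which the fusion relations and the recursion for the Jacobi--Trudi determinant are special cases. The barred versions follow by applying $\theta$.

For $l \in \{j, k\}$, a $3 \times 3$ determinant with a repeated row gives
\begin{equation*}
\Omega(u, u + 2) \calQ_l(u + 1) = X(u + \half) \calQ_l(u + 2) + X(u + \tfrac32) \calQ_l(u).
\end{equation*}
Inserting the two expressions (\ref{om}), we obtain for all $l \ne i$
\begin{align*}
\calT^{(1,0,0)}(u) \calQ_l(u + 1) \oQ_i(u + \half) &= \calQ_l(u + 2) \oQ_i(u + \half) \\*
& \quad + \calQ_l(u) \oQ_i(u + \tfrac32) + \calQ_l(u + 1) \oQ_i(u - \half), \\
\calT^{(1,1,0)}(u) \calQ_l(u) \oQ_i(u + \half) &= \calQ_l(u - 1) \oQ_i(u + \half) \\*
& \quad + \calQ_l(u) \oQ_i(u + \tfrac32) + \calQ_l(u + 1) \oQ_i(u - \half).
\end{align*}
Finally, (\ref{ab}) gives $\oT^{(1,0,0)}(u) = \calT^{(1,0,0)}(u - \tfrac32)$ and $\oT^{(1,1,0)}(u) = \calT^{(1,1,0)}(u - \half)$.

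By (\ref{fac}), the series defining the Verma traces are also expansions of rational expressions. All the denominators that occur are products of factors $1 - q^m y_j / y_k$ with $m \in \bbZ$ and $j \ne k$. The relations can therefore be evaluated, order by order in $\zeta^s$, on any weight module on which these factors are invertible. This includes the state space of a spin chain with a generic twist.

\section{Conclusions}

The universal functional relations for $\uql$ have been derived from one difference equation and the uniqueness of its solutions. The commutativity of the transfer operators and $Q$-operators came out of the same argument. The method gives identities of traces. It does not describe the filtrations of the tensor products of oscillator modules, which were found in \cite{BGKNR} and which the functional relations do not require.

Another route to the factorization is to factorize $R$-operators or $L$-operators before taking the trace. It was followed for rational chains in \cite{DM, BFLMS}, and for the quantum loop algebra of $\mathfrak{sl}_2$ in \cite{KhTs}. It needs explicit intertwiners between products of infinite dimensional spaces, whose place is taken here by the maps (\ref{emb}) and (\ref{dw}). We expect that the Koszul complex with $N + 1$ terms gives the results of \cite{Raz2} for $\mathfrak{sl}_N$ in the same way, but we have not carried this out.

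\appendix

\section{Homomorphism of oscillator modules} \label{a:osc}

The map (\ref{dw}) preserves weights. By (\ref{cop}), it commutes with $e_0$, $e_1$, $e_2$ if and only if
\begin{equation*}
[\partial_1, e_1] = q^{-h_1} \partial_2, \qquad [\partial_2, e_2] = q^{-h_2} \partial_3, \qquad [\partial_3, e_0] = q^{1 - 2u} q^{-h_0} \partial_1,
\end{equation*}
and the other six commutators $[\partial_j, e_i]$ vanish. Here a generator standing to the right of $\partial_j$ acts in $W(u + 1)$, and one standing to the left acts in $W(u)$.

Using (\ref{osc}) and the identity $[m + 1]_q - q^{-1} [m]_q = q^m$, we find
\begin{align*}
[\partial_1, e_1] w_{m, n} &= q^{m + n} ([m + 1]_q - q^{-1} [m]_q) w_{m, n + 1} = q^{2m + n} w_{m, n + 1}, \\
[\partial_2, e_2] w_{m, n} &= - \kappa_q^{-1} q^{m + n} ([n + 1]_q - q^{-1} [n]_q) w_{m, n} = - \kappa_q^{-1} q^{m + 2n} w_{m, n}, \\
[\partial_3, e_0] w_{m, n} &= \kappa_q^{-1} q^{- 3u - n} (1 - q^{-2}) w_{m + 1, n} = q^{- 3u - n - 1} w_{m + 1, n}.
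\end{align*}
These are the required values, because $h_0$, $h_1$, $h_2$ take the values $u + 2m + n$, $n - m$, $- u - m - 2n$ on the vector $w_{m, n}$ of $W(u)$. The commutators $[\partial_3, e_1]$, $[\partial_3, e_2]$ and $[\partial_1, e_2]$ are evidently zero. For the last three we have
\begin{align*}
\partial_1 e_0 w_{m, n} &= q^{2m - n - 2u} w_{m + 2, n} = e_0 \partial_1 w_{m, n}, \\
\partial_2 e_0 w_{m, n} &= q^{m + n - 2u} w_{m + 1, n + 1} = e_0 \partial_2 w_{m, n}, \\
\partial_2 e_1 w_{m, n} &= - q^{3n + 3} [m]_q w_{m - 1, n + 2} = e_1 \partial_2 w_{m, n}.
\end{align*}

The composition of two consecutive maps takes values in $W(u - 1) \otimes S$ if and only if $\partial_j \partial_i = q \, \partial_i \partial_j$ for $i < j$. For $j = 2$, both sides send $w_{m, n}$ to $q^{3m + 2n + 2} w_{m + 1, n + 1}$. For $j = 3$, the relation holds because the scalar $\partial_3$ gains a factor $q$ when $u$ is lowered by one.

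\end{document}
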